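\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VD}{VD}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Ma\~n\'e-Manning formula\\
for expanding measures on $\mathbb P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\bbP^k(\mathbb C)$ of algebraic degree at least $2$, and let $\nu$ be an ergodic measure whose Lyapunov exponents are all positive. Bianchi and He defined a volume dimension for $\nu$ and showed that it equals the entropy divided by twice the sum of the exponents.

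We give a short proof of this formula from the theorems of Birkhoff, Oseledets, and Shannon-McMillan-Breiman. The Berteloot-Dupont-Molino distortion theorem is replaced by one elementary estimate along forward orbits, and the dimension is computed by counting preimages in the cylinders of a finite partition. The proof also shows that the auxiliary sets in the definition of the volume dimension do not affect its value.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree at least $2$. If an ergodic invariant probability measure $\nu$ has a positive Lyapunov exponent $\chi_\nu(f)$, then its Hausdorff dimension and its entropy satisfy
\begin{equation}\label{eq:MM}
\HD(\nu)=\frac{h_\nu(f)}{\chi_\nu(f)}.
\end{equation}
This is the formula of Ma\~n\'e and Manning \cite{Man84,Mane88}. Its proof uses Koebe's theorem, by which the pull-back of a small disc along a typical orbit is almost a disc; see \cite[Section 11.4]{PU}.

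Without conformality, the individual exponents enter the Hausdorff dimension, as in Young's formula for surface diffeomorphisms \cite{Young}. An alternative is to adapt the covering sets to the dynamics; see \cite{CWZ} for measures on non-conformal repellers. For endomorphisms of $\bbP^k=\bbP^k(\mathbb C)$, Bianchi and He \cite{BH24} cover by pull-backs of small balls and weight each pull-back by its volume. They proved an analogue of \eqref{eq:MM} for the resulting \emph{volume dimension}, whose variation in families they later studied in \cite{BH26a}. The purpose of this note is to give a simpler proof of their formula.

\subsection{Statement of results}
Denote by $\mathcal M^+(f)$ the set of ergodic $f$-invariant probability measures all of whose Lyapunov exponents are strictly positive. For such a measure, $L_\nu(f)$ is the sum of the $k$ exponents, counted with multiplicity, and $\VD(\nu)$ is the volume dimension, defined in Section \ref{ss:strategy}.

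\begin{thm}[Bianchi-He {\cite[Theorem 1.1]{BH24}}]\label{thm:main}
If $f$ is a holomorphic endomorphism of $\bbP^k$ of algebraic degree $d\ge2$ and $\nu\in\mathcal M^+(f)$, then
\[
\VD(\nu)=\frac{h_\nu(f)}{2L_\nu(f)}.
\]
\end{thm}

The definition of $\VD(\nu)$ involves auxiliary sets, which in \cite{BH24} are built from a distortion theorem. We prove Theorem \ref{thm:main} for every choice of these sets. The pointwise form of the formula comes as a by-product (Corollary \ref{cor:exact}). No result of \cite{BH24} is used.

\subsection{Volume dimensions and strategy of the proof}\label{ss:strategy}
We recall the definition from \cite[Definition 2.7 and Section 4.1]{BH24}. Balls, norms, and volumes refer to the Fubini-Study metric. Put $M:=\log\max_x\|Df_x\|>0$. Let $x\in\bbP^k$, $N\ge1$, and $\kappa,\epsilon>0$. Suppose that there is a holomorphic map
\[
g\colon B\big(f^N(x),\kappa\,e^{-NM\epsilon}\big)\to\bbP^k
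\quad\text{with}\quad f^N\circ g=\mathrm{id}\quad\text{and}\quad g(f^N(x))=x.
\]
Its image is then denoted by $U(N,x,\kappa,\epsilon)$. We call it the \emph{piece} of \emph{depth} $N$ and \emph{centre} $x$.

Fix sets $A_\epsilon\subseteq\bbP^k$, defined for small $\epsilon>0$, such that
\begin{equation}\label{eq:centres}
\nu(A_\epsilon)>0\ \text{ for every }\epsilon,
\qquad\text{and}\qquad
A:=\textstyle\bigcup_\epsilon A_\epsilon\ \text{ has full measure}.
\end{equation}
For $Y\subseteq A_\epsilon$ and $\alpha\ge0$, set
\[
\Lambda^\epsilon_\alpha(Y):=\limsup_{\kappa\to0}\ \lim_{N^\star\to\infty}\ \inf\sum_i\Vol(U_i)^\alpha,
\qquad
\VD^\epsilon_\nu(Y):=\inf\{\alpha\ge0:\Lambda^\epsilon_\alpha(Y)=0\}.
\]
The first infimum runs over the at most countable covers of $Y$ by pieces $U_i=U(N_i,x_i,\kappa,\epsilon)$ with $x_i\in A_\epsilon$ and $N_i\ge N^\star$. Finally, for $X\subseteq A$,
\[
\VD_\nu(X):=\limsup_{\epsilon\to0}\VD^\epsilon_\nu(X\cap A_\epsilon),
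\qquad
\VD(\nu):=\inf\{\VD_\nu(X): X\subseteq A\text{ of full measure}\}.
\]
Bianchi and He take for $A_\epsilon$ a specific set $\pi(Z^\star_\nu(\epsilon))$, whose measure tends to $1$ as $\epsilon\to0$. We need nothing about $A_\epsilon$ beyond \eqref{eq:centres}.

\medskip

The proof in \cite{BH24} works in the natural extension of $f$. It uses the distortion theorem of Berteloot-Dupont-Molino \cite{BDM,BeD}, which rests on normal forms, together with estimates on return times, to show that pieces are close to ellipsoids. These ellipsoids are compared with the cylinders of two partitions, one of them countable. This gives a local dimension, from which $\VD(\nu)$ is deduced by a criterion of Billingsley-Young type.

Our argument never determines the shape of a piece. It has two steps.
\begin{enumerate}
\item The ball that is pulled back is exponentially small in $N$, whereas the inverse differentials along the first $N$ points of a typical orbit are at most $e^{o(N)}$. The non-linear terms are therefore negligible. This gives at once the existence of the piece, its volume, and the fact that it stays exponentially close to the orbit.
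\item For a suitable finite partition, a typical piece then lies in a single cylinder. This bounds its mass, and hence bounds the dimension from below. For the upper bound we label each piece by a preimage of a point of a fixed net. There are few labels, because a typical orbit is rarely near the critical set, so that a typical cylinder contains few points of each fibre of $f^N$.
\end{enumerate}

Most of the ingredients have a history. The comparison with cylinders of a partition with thin boundary is part of Ma\~n\'e's approach, as presented in \cite[Sections 9.1 and 11.4]{PU} and followed in \cite{BH24}. Inverse branches along typical orbits in $\bbP^k$ were constructed by Briend and Duval \cite{BrD99}; we obtain them from the classical Lyapunov-Perron formula and a standard temperedness argument. Bowen balls of exponentially small radius were studied by Thieullen \cite{Thi}, and by Ben Ovadia and Rodriguez Hertz \cite{BORH}. The latter use them to absorb subexponential errors, and prove for diffeomorphisms, with Pesin charts, a covering estimate close in spirit to Lemma \ref{lem:cover}. Treating separately the times spent near the critical set is an old device; see \cite{MP,BrD01}. Inverse branches are also grouped over a net in \cite{BH26b}, where their existence is taken from \cite{BDM,BeD}.

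\subsection{Organization of the paper}
Section \ref{s:prelim} constructs the pieces and the partition. Section \ref{s:vd} bounds $\VD^\epsilon_\nu$ from both sides, and Section \ref{s:proof} concludes.

\section{Definitions and preliminary results}\label{s:prelim}

\subsection{Notations}
We fix $f$ and $\nu\in\mathcal M^+(f)$, and write $h=h_\nu(f)$ and $L=L_\nu(f)$. Each point has at most $d^k$ preimages under $f$, and $h\le k\log d$; see \cite{DS}. The mass $\nu(Y)$ of an arbitrary set $Y$ means its outer measure. We write $\Jac$ for the complex Jacobian, so that volumes are multiplied by $|\Jac|^2$, and we set
\[
\dist_N(x,y):=\max_{0\le j\le N}\dist(f^j(x),f^j(y)).
\]
For a partition $\cP$, the \emph{cylinder} $\cP^N(x)$ is the set of $y$ such that $f^j(y)$ and $f^j(x)$ lie in the same cell for all $0\le j<N$.

Besides Poincar\'e recurrence, we use the following classical facts.
\begin{itemize}
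\item (Birkhoff) If $\varphi^+\in L^1(\nu)$, the ergodic averages of $\varphi$ converge almost everywhere to $\int\varphi\,d\nu\in[-\infty,\infty)$. In particular, $\varphi(f^n(x))=o(n)$ almost everywhere if $\varphi\in L^1(\nu)$.
\item (Oseledets; see \cite{Rue}) For almost every $x$, the exponential growth rates of the singular values of $Df^n_x$ exist and are the Lyapunov exponents.
\item (Shannon-McMillan-Breiman) If $\cP$ is a finite Borel partition, then $-\frac1N\log\nu(\cP^N(x))$ converges almost everywhere to $h_\nu(f,\cP)\le h$.
\item (\cite[Theorem 8.3]{Wal}) We have $h_\nu(f,\cP)\to h$ as the diameter of the cells of $\cP$ tends to $0$.
\end{itemize}
By Oseledets' theorem, for almost every $x$,
\begin{equation}\label{eq:oseledets}
\lim_{n\to\infty}\tfrac1n\log\|(Df^n_x)^{-1}\|<0
\qquad\text{and}\qquad
\lim_{n\to\infty}\tfrac1n\log|\Jac f^n(x)|=L.
\end{equation}
As $\log|\Jac f|$ is bounded above, Birkhoff's theorem shows that it is integrable. In particular, the critical set has measure zero.

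We also record that, if $g$ is a holomorphic inverse branch of $f^N$ on a ball $B$, then
\begin{equation}\label{eq:component}
g(B)\text{ is a connected component of }f^{-N}(B).
\end{equation}
Indeed, $g(B)$ is connected and open, and it is closed in $f^{-N}(B)$ because it is the fixed point set of $g\circ f^N$.

\subsection{Distortion estimates along generic forward orbits}
Everything is controlled by the function
\[
K(x):=\sum_{n\ge0}\|(Df^n_x)^{-1}\|\ \ge1,
\]
which is finite almost everywhere by \eqref{eq:oseledets}.

\begin{lem}\label{lem:tempered}
For almost every $x$, we have $\max_{0\le j\le N}K(f^j(x))=e^{o(N)}$.
\end{lem}

\begin{proof}
The chain rule gives $K(x)\le1+\|(Df_x)^{-1}\|\,K(f(x))$. Hence $u:=\log K$ satisfies
\[
u-u\circ f\le\log\big(1+\|(Df)^{-1}\|\big)\le\log\big(1+e^{(k-1)M}|\Jac f|^{-1}\big)\in L^1(\nu).
\]
By Birkhoff's theorem, $\frac1n\big(u(x)-u(f^n(x))\big)$ has a limit in $[-\infty,\infty)$ almost everywhere. By recurrence, $u(f^n(x))$ has a bounded subsequence, so the limit is $0$. Thus $u(f^n(x))=o(n)$, which implies the statement.
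\end{proof}

\begin{prop}\label{prop:branch}
For almost every $x$ and all $\kappa,\epsilon>0$, the piece $U(N,x,\kappa,\epsilon)$ exists for all large $N$. Uniformly for $y$ in this piece,
\[
\dist_N(x,y)\le e^{-NM\epsilon+o(N)}
\qquad\text{and}\qquad
|\Jac f^N(y)|=e^{NL+o(N)}.
\]
\end{prop}

\begin{proof}
By compactness, there are constants $\rho_0,C_0>0$ such that, for every $p\in\bbP^k$, the map $F_p:=\exp_{f(p)}^{-1}\circ f\circ\exp_p$ is defined for $|v|\le\rho_0$ and satisfies $\|DF_p(v)-Df_p\|\le C_0|v|$.

Let $x$ satisfy \eqref{eq:oseledets} and Lemma \ref{lem:tempered}, and put
\[
x_j:=f^j(x),\qquad K_N:=\max_{0\le j\le N}K(x_j),\qquad r:=\kappa\,e^{-NM\epsilon},\qquad\rho:=2K_Nr.
\]
As $K_N=e^{o(N)}$, for large $N$ we have $\rho\le\rho_0$ and $C_0K_N\rho\le1/2$. Take two points $y,z$ of the compact set $D:=\{\dist_N(x,\cdot)\le\rho\}$, and set
\[
v_j:=\exp_{x_j}^{-1}(f^j(y))-\exp_{x_j}^{-1}(f^j(z)),\qquad0\le j\le N.
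\]
The mean value inequality gives $v_{j+1}=Df_{x_j}v_j+e_j$ with $|e_j|\le C_0\rho|v_j|$. Solving backwards from time $N$,
\[
v_j=(Df^{N-j}_{x_j})^{-1}v_N-\sum_{i=j}^{N-1}(Df^{\,i+1-j}_{x_j})^{-1}e_i.
\]
Therefore $\max_j|v_j|\le K_N|v_N|+C_0K_N\rho\max_j|v_j|$, and so
\begin{equation}\label{eq:key}
\max_j|v_j|\le2K_N|v_N|.
\end{equation}

By \eqref{eq:key}, $f^N$ is injective on $D$. Let $B:=B(x_N,r)$ and $V:=D\cap f^{-N}(B)$. Taking $z=x$ in \eqref{eq:key}, we get $\dist_N(x,y)<2K_Nr=\rho$ for all $y\in V$, so $V$ is open. Being injective and holomorphic, $f^N$ maps $V$ biholomorphically onto an open set. This set equals $f^N(D)\cap B$, so it is also closed in $B$. As $B$ is connected, $f^N(V)=B$. Hence the piece exists and equals $V$, and the first estimate holds because $\rho=e^{-NM\epsilon+o(N)}$.

Finally, the function $|\Jac f|^2$ is smooth on $\bbP^k$, and its value at $x_j$ is at least $\|(Df_{x_j})^{-1}\|^{-2k}\ge K_N^{-2k}$. Thus, uniformly in $y\in V$ and $j<N$,
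\[
\frac{|\Jac f(f^j(y))|^2}{|\Jac f(x_j)|^2}=1+O(K_N^{2k}\rho)=1+o(1).
\]
Multiplying over $j$ and using \eqref{eq:oseledets} gives the second estimate.
\end{proof}

\subsection{A finite partition}

\begin{lem}\label{lem:partition}
For every $\delta>0$ there is a finite Borel partition $\cP$ with the following properties. For almost every $x$, every $s>0$, and all large $N$:
\begin{enumerate}
\item $e^{-N(h+\delta)}\le\nu(\cP^N(x))\le e^{-N(h-\delta)}$;
\item $\cP^N(x)$ contains at most $e^{N\delta}$ points of each fibre of $f^N$;
\item $\cP^N(x)$ contains every $y$ with $\dist_N(x,y)\le e^{-sN}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\eta<1$. For $a\in\bbP^k$, the integral $\int_0^\eta\big|\log|\dist(x,a)-r|\big|\,dr$ is bounded independently of $x$. By Fubini's theorem, there is a radius $r\in(0,\eta)$ for which $\log|\dist(\cdot,a)-r|$ is $\nu$-integrable. Cover $\bbP^k$ by finitely many balls $B(a_i,r_i)$ of this kind, and let $\cP$ be the partition they generate. Its cells have diameter less than $2\eta$.

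Put $\beta(x):=\min_i|\dist(x,a_i)-r_i|$. The ball $B(x,\beta(x))$ lies in the cell of $x$. Since $\log\beta\in L^1(\nu)$, we have $\min_{j\le N}\beta(f^j(x))=e^{o(N)}$ almost everywhere. This proves (3). For small $\eta$ we have $h_\nu(f,\cP)>h-\delta$, and (1) follows from the Shannon-McMillan-Breiman theorem.

Let $S$ be the union of the cells on which $f$ is not injective. Any given compact set without critical points is disjoint from $S$ once $\eta$ is small. As the critical set has measure zero, we can therefore choose $\eta$ so that also $\nu(S)\log d^k<\delta$. Now construct a preimage in $\cP^N(x)$ of a given point, going backwards one step at a time. At time $j$ there is at most one choice if $f^j(x)\notin S$, and there are at most $d^k$ choices otherwise. By Birkhoff's theorem the second case occurs $N\nu(S)+o(N)$ times, which proves (2).
\end{proof}

\section{Volume dimension of measures in $\mathcal M^+(f)$}\label{s:vd}

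For each $\delta\in\{1,\frac12,\frac13,\dots\}$, fix a partition as in Lemma \ref{lem:partition}. Let $X_0$ be a set of full measure on which Proposition \ref{prop:branch} holds, and on which Lemma \ref{lem:partition} holds for all these $\delta$. It does not depend on $\kappa$ or $\epsilon$.

\subsection{Good points}
Fix $\epsilon>0$, $0<\kappa\le1$, and one such $\delta$, with its partition $\cP$. From now on, pieces have parameters $\kappa$ and $\epsilon$ unless stated otherwise, and $C$ denotes a constant depending only on $k$ and $\kappa$. Put
\[
r_N:=\kappa\,e^{-NM\epsilon},\qquad\tau:=2kM\epsilon,\qquad\lambda:=2L+\tau.
\]
Up to a factor $C$, a ball of radius $r_N$ has volume $e^{-N\tau}$. Let $G_N$ be the set of points $x$ such that
\begin{itemize}
\item the doubled piece $U(N,x,2\kappa,\epsilon)$ exists and is contained in $\cP^N(x)$;
\item $e^{N(L-\delta)}\le|\Jac f^N|\le e^{N(L+\delta)}$ on this doubled piece;
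\item $\cP^N(x)$ satisfies (1) and (2) of Lemma \ref{lem:partition}.
\end{itemize}
By Proposition \ref{prop:branch} and Lemma \ref{lem:partition} with $s=M\epsilon/2$,
\begin{equation}\label{eq:eventually}
\text{every point of $X_0$ belongs to $G_N$ for all large $N$.}
\end{equation}

\begin{lem}\label{lem:size}
If a piece $U$ of depth $N$, with any centre, meets $G_N$, then
\[
\nu(U)\le e^{-N(h-\delta)}
\qquad\text{and}\qquad
C^{-1}e^{-N(\lambda+2\delta)}\le\Vol(U)\le Ce^{-N(\lambda-2\delta)}.
\]
\end{lem}

\begin{proof}
Take $y\in U\cap G_N$. The ball $f^N(U)$ has radius $r_N$, so it lies in $B(f^N(y),2r_N)$. Since $U$ is connected, \eqref{eq:component} gives $U\subseteq U(N,y,2\kappa,\epsilon)\subseteq\cP^N(y)$. This bounds $\nu(U)$. The bounds on the volume follow from $\int_U|\Jac f^N|^2\,d\Vol=\Vol(f^N(U))$.
\end{proof}

\begin{lem}\label{lem:cover}
Every set $E\subseteq G_N$ can be covered by at most $Ce^{N(h+\tau+2\delta)}$ pieces of depth $N$ with centres in $E$.
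\end{lem}

\begin{proof}
Choose a set $W$ of at most $Ce^{N\tau}$ points such that the balls $B_w:=B(w,r_N/2)$, $w\in W$, cover $\bbP^k$. For $x\in E$, let $g_x$ be the inverse branch defining $U(N,x,\kappa,\epsilon)$, and pick $w\in W$ with $f^N(x)\in B_w$. Then $g_x$ is defined on $B_w$. We call the point $g_x(w)\in\cP^N(x)$ the \emph{label} of $x$.

At most $e^{N(h+\delta)}$ cylinders meet $G_N$, since each of them has mass at least $e^{-N(h+\delta)}$. Each of them contains at most $e^{N\delta}$ preimages of each $w\in W$. So there are at most $Ce^{N(h+\tau+2\delta)}$ labels.

Suppose that $x$ and $y$ have the same label. Applying $f^N$, we see that they have the same $w$. By \eqref{eq:component}, the sets $g_x(B_w)$ and $g_y(B_w)$ are equal, as they share a point. Hence $y\in g_x(B_w)\subseteq U(N,x,\kappa,\epsilon)$. It is thus enough to choose one centre for each label.
\end{proof}

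\subsection{From good points to volume dimensions}

\begin{prop}\label{prop:bounds}
Let $Y\subseteq A_\epsilon$.
\begin{enumerate}
\item If $\nu(Y)>0$, then $\displaystyle\VD^\epsilon_\nu(Y)\ge\frac{h}{2L+2kM\epsilon}$.
\item If $Y\subseteq X_0$, then $\displaystyle\VD^\epsilon_\nu(Y)\le\frac{h+2kM\epsilon}{2L+2kM\epsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $h>0$. Let $0\le\alpha<h/\lambda$, and choose $\delta$ such that $\gamma:=h-\delta-\alpha(\lambda+2\delta)>0$. Fix $\kappa$. By \eqref{eq:eventually}, there is $n$ such that $Y':=Y\cap\bigcap_{N\ge n}G_N$ has positive mass. Let $\{U_i\}$ be a cover of $Y$ by pieces of depths $N_i\ge N^\star\ge n$. If $U_i$ meets $Y'$, Lemma \ref{lem:size} gives
\[
\Vol(U_i)^\alpha\ge C^{-\alpha}e^{-\alpha N_i(\lambda+2\delta)}\ge C^{-\alpha}e^{\gamma N^\star}\nu(U_i).
\]
Hence $\sum_i\Vol(U_i)^\alpha\ge C^{-\alpha}e^{\gamma N^\star}\nu(Y')$, which tends to infinity with $N^\star$. This holds for every $\kappa$, so $\Lambda^\epsilon_\alpha(Y)=\infty$.

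(2) Let $\alpha>(h+\tau)/\lambda$, and choose $\delta$ such that $\gamma:=\alpha(\lambda-2\delta)-(h+\tau+2\delta)>0$. Fix $\kappa$. For each $N\ge N^\star$, cover $Y\cap G_N$ as in Lemma \ref{lem:cover}. All these pieces have their centres in $Y\subseteq A_\epsilon$, and together they cover $Y$ by \eqref{eq:eventually}. By Lemma \ref{lem:size},
\[
\sum_i\Vol(U_i)^\alpha\le C^{1+\alpha}\sum_{N\ge N^\star}e^{-\gamma N},
\]
which tends to $0$ as $N^\star\to\infty$. This holds for every $\kappa$, so $\Lambda^\epsilon_\alpha(Y)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $X\subseteq A$ have full measure. Then $\nu(X\cap A_\epsilon)>0$ for every $\epsilon$, by \eqref{eq:centres}. Letting $\epsilon\to0$ in Proposition \ref{prop:bounds}~(1), we get $\VD_\nu(X)\ge h/(2L)$. On the other hand, $X_0\cap A$ has full measure, and Proposition \ref{prop:bounds}~(2) gives $\VD_\nu(X_0\cap A)\le h/(2L)$. Hence $\VD(\nu)=h/(2L)$. \qed

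\medskip

The local dimension was not needed above, but it follows from the same two lemmas. Letting $\epsilon\to0$ in the next statement recovers the exact volume-dimensionality of $\nu$ \cite[Corollary 3.4]{BH24}.

\begin{cor}\label{cor:exact}
For almost every $x$, all $\epsilon>0$, and all $0<\kappa\le1$, every limit point as $N\to\infty$ of
\[
\frac{\log\nu(U(N,x,\kappa,\epsilon))}{\log\Vol(U(N,x,\kappa,\epsilon))}
\]
lies between $h/(2L+2kM\epsilon)$ and $(h+2kM\epsilon)/(2L+2kM\epsilon)$.
\end{cor}

\begin{proof}
Write $U_N(x):=U(N,x,\kappa,\epsilon)$. As $\delta$ is arbitrarily small, Lemma \ref{lem:size} gives $\Vol(U_N(x))=e^{-N\lambda+o(N)}$ and $\nu(U_N(x))\le e^{-Nh+o(N)}$ for $x\in X_0$. Lemma \ref{lem:cover}, applied to the set
\[
E_N:=\big\{x\in G_N:\nu(U_N(x))<e^{-N(h+\tau+3\delta)}\big\},
\]
gives $\nu(E_N)\le Ce^{-N\delta}$. By the Borel-Cantelli lemma, $\nu(U_N(x))\ge e^{-N(h+\tau)+o(N)}$ almost everywhere, simultaneously for $\kappa=1$ and all rational $\epsilon$. This extends to all parameters, since $U(N,x,\kappa,\epsilon)\supseteq U(N,x,1,\epsilon')$ whenever $\epsilon'>\epsilon$ and $N$ is large.
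\end{proof}

\begin{rmk}
The formula also holds for ergodic measures whose exponents are non-negative and not all zero, with $\VD(\nu)$ defined as in Section \ref{ss:strategy}. Indeed, for each $\eta>0$ the function $\sum_{n\ge0}e^{-\eta n}\|(Df^n_x)^{-1}\|$ is finite almost everywhere, and the proof of Lemma \ref{lem:tempered} applies to it. Letting $\eta\to0$ along a sequence, we find that $\max_{j\le N}\sum_{n\le N}\|(Df^n_{x_j})^{-1}\|=e^{o(N)}$ almost everywhere. This quantity can serve as $K_N$ in Proposition \ref{prop:branch}, and the rest of the proof is unchanged.
\end{rmk}

\end{document}
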